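\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\title{\bf\Large A Counterexample to the Conjectured Bound on Scalar Operators in 4d SCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been conjectured that in a 4d $\mathcal N=1$ superconformal field theory the OPE of a chiral primary $\Phi$ with its conjugate always contains a scalar of dimension below $2\Delta_\Phi$, that is, $\delta_{min}<0$. The evidence comes from conformal perturbation theory at NLO and NNLO. We show that the conjecture fails in an $SU(N)$ gauge theory with a type IIB dual. The theory is the Leigh--Strassler fixed point, deformed by an exactly marginal double-trace superpotential and coupled to one free chiral superfield. We compute the matrix of anomalous dimensions of its lightest double-trace scalars at large $N$ and strong coupling. We then exhibit a chiral primary of dimension $3/2$ with $\delta_{min}=+2/(9N^2)$ at leading order. No scalar is left out of the minimum; in particular, no conserved current multiplet appears in the OPE.
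\end{abstract}

\section{Introduction}

A hidden superconformal field theory (SCFT) can solve the $\mu/B_\mu$ problem if the non-chiral operators that generate $B_\mu$ are suppressed by running more strongly than the square of the chiral operator that generates $\mu$ \cite{RS,MNP}. For a chiral primary $\Phi$, write
\begin{equation}
\Phi^\dagger(x)\Phi(0)=\frac{1}{|x|^{2\Delta_\Phi}}+\sum_i\frac{c_i}{|x|^{2\Delta_\Phi-\Delta_i}}\,\mathcal S_i+\cdots ,
\end{equation}
where the $\mathcal S_i$ are the scalar primaries with $c_i\neq0$, and define
\begin{equation}
\delta_{min}=\min_i\Delta_i-2\Delta_\Phi .
\end{equation}
The lowest components of current multiplets count among the $\mathcal S_i$. The mechanism needs $\delta_{min}>0$. The conjecture at issue is that $\delta_{min}<0$ in every interacting SCFT.

The numerical bootstrap bounds $\delta_{min}$ from above, but leaves room for positive values \cite{PS,Vichi,PSV,PSt}. Green and Shih \cite{GS} coupled a free chiral superfield $X$ to a chiral operator $\mathcal O$ of dimension $2-\epsilon$ in an SCFT $\mathcal P_1$,
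\begin{equation}\label{def}
\mathcal L=\mathcal L_{\mathcal P_1}+\int d^4\theta\,X^\dagger X+\Big(\int d^2\theta\,\lambda X\mathcal O+h.c.\Big),
\end{equation}
and studied the infrared fixed point $\mathcal P_2$. For $\epsilon\ll1$ they found $\delta_{min}<0$ whenever $\mathcal O^\dagger\times\mathcal O$ contains a scalar of dimension close to 2, which covers the weakly coupled fixed points. Zheng \cite{Zheng} argued that the inequality survives at NNLO.

The closest work to ours is that of Fitzpatrick and Shih \cite{FS}. They computed $\delta_{min}$ as a binding energy in effective AdS$_5$ supergravities and found both signs. Their models are not known to be UV complete, and both \cite{FS} and \cite{GS} leave the existence of an SCFT with $\delta_{min}>0$ as an open question. We know of no later example in which all scalars are counted.

The purpose of this paper is to give one. Our theory has the form \eqref{def} with $\epsilon=1/2$, and the small parameter is $1/N$. We take $\mathcal P_1$ on the conformal manifold of the Leigh--Strassler (LS) theory \cite{LS}, and we find a chiral primary $\Phi$ of $\mathcal P_2$ with
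\begin{equation}\label{main}
\Delta_\Phi=\frac32,\qquad \delta_{min}=\frac{2}{9N^2}\,\big(1+o(1)\big)>0 .
\end{equation}
Here $o(1)$ vanishes in the supergravity limit, where $N$ and the 't~Hooft coupling are large.

We use the Hamiltonian method of \cite{FS}. The new ingredient is a sector that \cite{FS} set aside, the massless vector multiplets. A current multiplet in $\Phi^\dagger\times\Phi$ has dimension close to 2 and makes $\delta_{min}$ negative. When $\Delta_\Phi=3/2$, however, a broken current multiplet can appear in $\Phi\times\Phi$ instead. It then produces a repulsion, which in our example outweighs all the attractive terms.

The derivation assumes the AdS/CFT correspondence for the LS theory \cite{FGPW,PW}, with the usual dictionary for multi-trace couplings. It also uses the Kaluza--Klein (KK) spectrum of \cite{KK}. Three-point functions of the undeformed theory were computed holographically by Bobev and Paul \cite{BP}.

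In section 2 we define the fixed points and list the scalars that can affect $\delta_{min}$. In section 3 we compute their anomalous dimensions. In section 4 we construct $\Phi$ and derive \eqref{main}, and section 5 collects the results. The appendices contain the supergravity expansion, the exchange integrals with several checks, and the gap in the KK spectrum.

\section{The Fixed Points}

\subsection{Deformations}

The LS theory is the infrared limit of $\mathcal N=4$ $SU(N)$ Yang--Mills theory with
\begin{equation}
W_{LS}=\Tr Z_3[Z_1,Z_2]+\tfrac m2\Tr Z_3^2 .
\end{equation}
It has an $SU(2)$ flavor symmetry and central charge $c=\frac{27}{128}N^2$ at large $N$. The operators $\Tr Z_iZ_j$ with $i,j=1,2$ are chiral primaries with $R=1$ and $\Delta=3/2$. They form a flavor triplet, which we write in a real basis as $\mathcal O_a$, $a=1,2,3$. We define
\begin{equation}\label{W}
\mathcal P_1:\ \ W=W_{LS}+\frac g2\sum_a\mathcal O_a^2,\qquad\qquad
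\mathcal P_2:\ \ W=W_{\mathcal P_1}+\lambda X\mathcal O_3 .
\end{equation}

A marginal superpotential can fail to be exactly marginal only by recombining with a flavor current \cite{GKSTW}. The coupling $g$ is a flavor singlet, and there is no singlet flavor current. Hence $g$ is exactly marginal. At large $N$ it does not change the single-trace spectrum, so this remains true at finite $g$.

The coupling $\lambda$ is relevant. At large $N$ the flow it generates is a Legendre transformation \cite{KW}, which replaces $\mathcal O_3$ by $X$. The chiral primaries of $\mathcal P_2$ with $R=1$ are
\begin{equation}
(\Phi_1,\Phi_2,\Phi_3)\propto(\mathcal O_1,\mathcal O_2,X),
\end{equation}
and we give them unit norm. The theory $\mathcal P_2$ has an exact $O(2)$ symmetry, under which $(\Phi_1,\Phi_2)$ is a vector and $\Phi_3$ transforms by the determinant. The $SO(2)$ current is odd under reflections, so it cannot mix with the R-current. The dimension $3/2$ is therefore exact.

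In the bulk, each $\mathcal O_a$ belongs to a hypermultiplet with two complex scalars $\phi_a=(\phi_a^\uparrow,\phi_a^\downarrow)$. They are dual to $\mathcal O_a$ and to the conjugate of its F-term $F_a$. We set the AdS radius to one. Both scalars have $R=1$ and $m^2=-15/4$, so near the boundary $y=0$
\begin{equation}
\phi_a\simeq\alpha_a\,y^{3/2}+\beta_a\,y^{5/2},\qquad \alpha_a,\beta_a\in\mathbb C^2 .
\end{equation}
The LS boundary condition is $\alpha^\downarrow_a=\beta^\uparrow_a=0$.

The double-trace term contains $g\,\mathcal O_aF_a+h.c.$ By the multi-trace dictionary \cite{Witten} (see \cite{AM} for supersymmetric versions), it changes the boundary condition to $\alpha^\downarrow=g\alpha^\uparrow$, $\beta^\uparrow=-\bar g\beta^\downarrow$, for a suitable normalization of $g$. The Legendre transformation exchanges the conditions on $\alpha_3$ and $\beta_3$. Taking $g=\tan(\vartheta/2)$, the boundary condition of $\mathcal P_2$ is $\alpha_a\parallel\xi_a$ and $\beta_a\perp\xi_a$, with
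\begin{equation}\label{xi}
\xi_1=\xi_2=\begin{pmatrix}\cos\frac\vartheta2\\ \sin\frac\vartheta2\end{pmatrix},\qquad
\xi_3=\begin{pmatrix}-\sin\frac\vartheta2\\ \cos\frac\vartheta2\end{pmatrix}.
\end{equation}
A particle dual to $\Phi_a$ is thus a mode of $\phi_a$ polarized along $\xi_a$.

\subsection{The light scalars}\label{light}

Only multiplets whose superprimary has $R=0$ appear in $\Phi^\dagger\times\Phi$. A superprimary of dimension $\Delta$ and spin $\ell$ contributes the conformal primaries $(\Delta,\ell)$, $(\Delta+1,\ell\pm1)$ and $(\Delta+2,\ell)$ \cite{PS}. By unitarity, any scalar of dimension below 4 in the OPE is therefore a superprimary. At large $N$ these are of two kinds.

\emph{Single-trace operators.} The three flavor multiplets $J_a$ have $\Delta=2$. Of these, $J_3$ is conserved in $\mathcal P_2$, while $J_1$ and $J_2$ are broken at order $1/N^2$. Every other R-neutral scalar superprimary of the supergravity spectrum has $\Delta\geq1+\sqrt7\approx3.65$, as shown in appendix C. String states are parametrically heavier.

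\emph{Multi-trace operators.} A scalar superprimary with $\Delta<2$ is chiral or antichiral. The single-trace chiral operators with $R\le1$ are just the $\Phi_a$, and operators with spin have $\Delta>3/2$ unless they are free. So the only R-neutral multi-trace scalars with $\Delta\le3$ are the nine operators $\Phi_a\Phi_b^\dagger$. All the others are heavier by an amount of order one.

The sign of $\delta_{min}$ is therefore decided by twelve operators, the $J_a$ and the $\Phi_a\Phi_b^\dagger$.

\section{SCFTs at $\mathcal O(1/N^2)$}

\subsection{Bulk interactions}

The $\phi_a$ belong to five-dimensional maximal gauged supergravity, which is a consistent truncation of type IIB supergravity \cite{BHS}. Their tree-level four-point functions can therefore be computed in five dimensions.

Define
\begin{equation}
\begin{gathered}
H=\sum_a\phi_a\phi_a^\dagger,\qquad \Sigma=\sum_a\phi_a\phi_a^T,\qquad |\phi|^2=\tr H,\\
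\mu_c=\phi^\dagger T_c\,\phi,\qquad \tilde\mu_c=\phi^T(T_c\otimes\varepsilon)\phi,\qquad
\nu=\phi^\dagger\sigma_3\phi,\qquad\tilde\nu=\phi^T\sigma_1\phi .
\end{gathered}
\end{equation}
Here $(T_c)_{ab}=-i\epsilon_{abc}$, while $\varepsilon$ and the Pauli matrices act on $(\uparrow,\downarrow)$. The action carries an overall factor $1/\kappa^2$. In appendix A we show that the relevant part of the potential is
\begin{align}
V={}&-6-\tfrac{15}4|\phi|^2-\tfrac32|\phi|^4+\tr H^2-\tfrac12\tr\Sigma\bar\Sigma\nonumber\\
&+\tfrac98\big(\mu_c^2+|\tilde\mu_c|^2\big)+\tfrac32\sigma_c^F\mu_c-2(\sigma^F_c)^2\label{V}\\
&+\tfrac32\big(\nu+\sqrt2\rho\big)^2+\sigma^2+\sqrt3\,\sigma\nu-2\sqrt6\,\sigma\rho+\tfrac32|\tilde\nu+2\zeta|^2-3|\zeta|^2 .\nonumber
\end{align}
The $\sigma^F_c$ are dual to the $J_c$. The real fields $\sigma,\rho$ and the complex field $\zeta$ belong to the long multiplet of dimension $1+\sqrt7$. All fields are canonically normalized.

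The curvature of the scalar manifold adds to $V$ the term
\begin{align}
V_{kin}={}&\tfrac16\Big\|\sum_a(\phi_a\partial\phi_a^\dagger-\partial\phi_a\,\phi_a^\dagger)\Big\|^2
+\tfrac16\Big\|\sum_a(\phi_a\partial\phi_a^T-\partial\phi_a\,\phi_a^T)\Big\|^2\nonumber\\
&+\tfrac13\sum_{a,b}\big[\mathrm{Re}\,(\phi_a^\dagger\partial\phi_b-\partial\phi_a^\dagger\,\phi_b)\big]^2 ,\label{Vkin}
\end{align}
where $\|M\|^2=\tr M^\mu M_\mu^\dagger$. The $\phi_a$ also couple minimally to gravity and to the following vectors:
\begin{equation}\label{vec}
\begin{array}{l|ccc}
 & \text{graviphoton} & \text{flavor} & \text{massive}\\ \hline
\text{generator} & 1 & T_c & \sigma_3\\
(e^2,m^2) & (\tfrac32,0) & (\tfrac94,0) & (3,6)
\end{array}
\end{equation}

Let $x=-\Box$. Integrating out the scalars in the last two lines of \eqref{V} gives
\begin{equation}
\tfrac12\mu_cK_F\mu_c+\tfrac12\tilde\mu_c^*\tilde K_F\tilde\mu_c+\tfrac12\nu K_M\nu+\tfrac12\tilde\nu^*\tilde K_M\tilde\nu ,
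\end{equation}
with
\begin{equation}\label{K}
\begin{aligned}
K_F&=\frac94\Big(1-\frac1{x-4}\Big), & \tilde K_F&=\frac94,\\
K_M&=3-\frac{21(x+6)}{x^2+8x-12}, &\qquad \tilde K_M&=\frac{3(x-3)}{x+3}.
\end{aligned}
\end{equation}
The exchanged fields have R-charge $0$ or $\pm2$. Their propagators are therefore unaffected by the boundary conditions on $\phi_a$ at this order.

\subsection{Binding energies}

The anomalous dimension of a double-trace operator is the first-order energy shift of the corresponding two-particle state \cite{FS}. In the coordinates $ds^2=-\cosh^2r\,dt^2+dr^2+\sinh^2r\,d\Omega_3^2$, with $y=1/\cosh r$, the normalized ground state is
\begin{equation}
\psi=\frac1{2\pi}\big(y\,e^{-it}\big)^{3/2}.
\end{equation}
We set $\phi_a=A_a\psi+B_a\bar\psi$ with $A_a,B_a\in\mathbb C^2$. The particle--antiparticle Hamiltonian $E$ is the term of order $A\bar AB\bar B$ in the integrated quartic interaction. We measure it in units of
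\begin{equation}\label{unit}
\gamma_0=\frac{\kappa^2}{16\pi^2}=\frac1{16c}=\frac{8}{27N^2},
\end{equation}
where we used $c=\pi^2/\kappa^2$.

Let $\int$ stand for $\kappa^2\gamma_0^{-1}\int d^4x\sqrt{-g}$, and let $v_\mu=\psi\partial_\mu\bar\psi-\bar\psi\partial_\mu\psi$. Appendix B gives
\begin{equation}\label{ints}
\int v^\mu\bar v_\mu=-\tfrac32,\qquad \int\bar\psi^2f(x)\psi^2=\tfrac12f(3),\qquad
\int|\psi|^2f(x)|\psi|^2=\tfrac12\langle f(4+k^2)\rangle ,
\end{equation}
where
\begin{equation}\label{meas}
\langle\,\cdots\rangle=8\int_0^\infty\frac{k^3\,dk}{\sinh\pi k}\,(\cdots),\qquad\langle1\rangle=1,\qquad\langle k^2\rangle=2 .
\end{equation}
It also gives the Coulomb energy of two unit charges, with the upper sign for like charges:
\begin{equation}\label{coul}
\pm\frac{e^2}2\Big\langle\frac{k^2+1}{k^2+1+m^2}\Big\rangle .
\end{equation}
Vectors do not contribute to annihilation, because the current built from $\psi$ and $\psi$ vanishes.

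Put $H_{AB}=\sum_aA_aB_a^\dagger$ and $\Sigma_{AB}=\sum_aA_aB_a^T$, and introduce
\begin{equation}
\begin{aligned}
I_1&=|A|^2|B|^2, & I_3&=\tr H_{AA}H_{BB}, & I_5&=\tr\Sigma_{AB}\Sigma_{AB}^\dagger,\\
I_2&=|B^\dagger A|^2,\quad & I_4&=\tr H_{AB}H_{AB}^\dagger,\quad & I_6&=\tr\Sigma_{AB}\bar\Sigma_{AB}.
\end{aligned}
\end{equation}

\emph{Contact terms.} At the required order,
\[
|\phi|^4\to2(I_1+I_2)|\psi|^4,\quad \tr H^2\to2(I_3+I_4)|\psi|^4,\quad \tr\Sigma\bar\Sigma\to2(I_5+I_6)|\psi|^4 .
\]
The three squares in \eqref{Vkin} become $v^\mu\bar v_\mu$ times $-2I_3$, $2(I_5-I_6)$ and $I_5-I_4$, respectively. The first line of \eqref{V} and the term \eqref{Vkin} thus contribute
\begin{equation}\label{Ec}
E_{pot}=-\tfrac32(I_1+I_2)+I_3+I_4-\tfrac12(I_5+I_6),\qquad E_{kin}=\tfrac12(I_3+I_4+I_6)-I_5 .
\end{equation}

\emph{Gravity multiplet.} The graviton contributes $\frac34I_1$ in the static channel and $\frac34I_2$ in the annihilation channel (appendix B). By \eqref{coul} the graviphoton contributes $-\frac34I_1$. Together,
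\begin{equation}\label{Eg}
E_{grav}=\tfrac34I_2 .
\end{equation}

\emph{Vector multiplets.} Define
\begin{equation}\label{w}
w_F=\frac94,\qquad w_M=w\equiv3\Big\langle\frac{k^2+1}{k^2+7}\Big\rangle .
\end{equation}
Jensen's inequality and $\langle k^2\rangle=2$ give $0<w<1$. For each multiplet $I=F,M$, the Coulomb energy is $\pm w_I/2$, and $\langle\tilde K_I\rangle=w_I$ directly from \eqref{K}. In appendix B we find that also $\langle K_I\rangle=-w_I$.

For sources $\phi^\dagger\tau\phi$ and $\phi^T\tilde\tau\phi$, the multiplet therefore contributes
\begin{equation}
E_I=-w_I\,(A^\dagger\tau A)(B^\dagger\tau B)+\tfrac12K_I(3)\,|B^\dagger\tau A|^2+w_I\,|B^T\tilde\tau A|^2 ,
\end{equation}
with $K_F(3)=\frac92$ and $K_M(3)=-6$. For the flavor multiplets, the three structures summed over $c$ equal $I_4-I_5$, $I_3-I_6$ and $I_1+I_2-I_3-I_4$. Hence
\begin{equation}\label{EF}
E_F=\tfrac94\,(I_1+I_2-2I_4+I_5-I_6).
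\end{equation}

Adding all the contributions,
\begin{align}
E={}&\tfrac34I_1+\tfrac32I_2+\tfrac32I_3-3I_4+\tfrac34I_5-\tfrac94I_6\nonumber\\
&-w\,(A^\dagger\sigma_3A)(B^\dagger\sigma_3B)-3\,|B^\dagger\sigma_3A|^2+w\,|B^T\sigma_1A|^2 .\label{E}
\end{align}

\subsection{The matrix of anomalous dimensions}

The boundary condition requires $A_a=p_a\xi_a$ and $B_a=q_a\xi_a$. Then $E$ is a Hermitian form in $m_{ab}=p_a\bar q_b$. This form is the matrix of anomalous dimensions of the operators $\sum m_{ab}\Phi_a\Phi_b^\dagger$.

Let $s=(1,1,-1)$. From \eqref{xi},
\begin{equation}
o_{ab}\equiv(\xi_a^T\xi_b)^2=\frac{1+s_as_b}2,\qquad\xi_a^T\sigma_3\xi_a=s_a\cos\vartheta,\qquad\xi_a^T\sigma_1\xi_a=s_a\sin\vartheta .
\end{equation}
The invariants become
\begin{equation}
\begin{gathered}
I_1=\sum|m_{ab}|^2,\qquad I_2=\Big|\sum m_{aa}\Big|^2,\qquad I_3=\sum o_{ab}|m_{ab}|^2,\\
I_4=\sum o_{ab}\,m_{aa}\bar m_{bb},\qquad I_5=I_6=\sum o_{ab}\,m_{ab}\bar m_{ba}.
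\end{gathered}
\end{equation}
Substituting in \eqref{E},
\begin{align}
E={}&\sum_{a,b}\Big[\tfrac32+\big(\tfrac34-w\cos^2\vartheta\big)s_as_b\Big]|m_{ab}|^2-\big(\tfrac32+3\cos^2\vartheta\big)\Big|\sum_as_am_{aa}\Big|^2\nonumber\\
&-\sum_{a,b}\Big[\tfrac34+\big(\tfrac34-w\sin^2\vartheta\big)s_as_b\Big]m_{ab}\bar m_{ba}.
\end{align}

Write $e_{ab}$ for the elementary matrices, and let $i=1,2$. The nine eigenvalues are
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
m & (\Delta-3)/\gamma_0 & \text{at }\vartheta=\pi/4\\ \hline
e_{11}+e_{22}-e_{33} & -\frac{15}4-w\cos2\vartheta-9\cos^2\vartheta & -\frac{33}4\\
e_{11}+e_{22}+2e_{33} & \frac34-w\cos2\vartheta & \frac34\\
e_{11}-e_{22},\ \ e_{12}+e_{21} & \frac34-w\cos2\vartheta & \frac34\\
e_{12}-e_{21} & \frac{15}4-w & \frac{15}4-w\\
e_{i3}+e_{3i} & \frac34+w\cos2\vartheta & \frac34\\
e_{i3}-e_{3i} & \frac34+w & \frac34+w
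\end{array}
\end{equation}

\emph{In summary, for $|\cos2\vartheta|\le3/4$ exactly one of the nine double-trace scalars has dimension below 3. It is the $O(2)$ singlet in the first row, which we call $\mathcal S_-$.}

\section{Analysis of OPE}

It remains to find a chiral primary whose OPE contains neither $\mathcal S_-$ nor any $J_a$. These coefficients must vanish exactly, since any nonzero value would make $\delta_{min}$ negative. Consider
\begin{equation}
\Phi=\frac{\Phi_1+\eta\,\Phi_3}{\sqrt{1+|\eta|^2}},\qquad\eta\in\mathbb C .
\end{equation}
For every $\eta$ this is a chiral primary of dimension $3/2$. We fix the phase and the modulus of $\eta$ separately, using the exact three-point coefficients of $\mathcal P_2$ at finite $N$.

The group $O(2)$ contains the $\mathbb Z_2\times\mathbb Z_2$ of rotations by $\pi$ about the three flavor axes. Under this subgroup $J_a$ transforms like $\Phi_a$. The products $\Phi_1^\dagger\Phi_1$ and $\Phi_3^\dagger\Phi_3$ are invariant, and $\Phi_1^\dagger\Phi_3$ transforms like $J_2$.

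\emph{The currents.} By this symmetry $J_1$ and $J_3$ are absent from $\Phi^\dagger\times\Phi$. Let $C$ be the coefficient of the real operator $J_2$ in $\Phi_1^\dagger\times\Phi_3$. Its coefficient in $\Phi^\dagger\times\Phi$ is proportional to $\mathrm{Re}(\eta C)$. Whatever the value of $C$, we can choose the phase of $\eta$ so that this vanishes.

\emph{The operator $\mathcal S_-$.} Its eigenvalue in \eqref{table} is simple, so it is a well-defined real scaling operator for large finite $N$. It is absent from $\Phi_1^\dagger\times\Phi_3$ by symmetry. Let $C_1$ and $C_3$ be its real coefficients in $\Phi_1^\dagger\times\Phi_1$ and $\Phi_3^\dagger\times\Phi_3$. Large-$N$ factorization and \eqref{table} give
\begin{equation}
C_1=\tfrac1{\sqrt3}+o(1),\qquad C_3=-\tfrac1{\sqrt3}+o(1).
\end{equation}
The coefficient in $\Phi^\dagger\times\Phi$ is proportional to $C_1+|\eta|^2C_3$. Since $C_1$ and $C_3$ have opposite signs, it vanishes exactly for
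\begin{equation}
|\eta|^2=-C_1/C_3=1+o(1).
\end{equation}

With this $\eta$, section \ref{light} and \eqref{table} show that every scalar in $\Phi^\dagger\times\Phi$ has dimension at least $3+\gamma_0\big(\frac34-w|\cos2\vartheta|+o(1)\big)$. The operator in the second row of \eqref{table} does appear, because its overlap with $\Phi\Phi^\dagger$ is proportional to $1+2|\eta|^2$. At leading order, therefore,
\begin{equation}\label{range}
\tfrac34-w|\cos2\vartheta|\ \le\ \frac{\delta_{min}}{\gamma_0}\ \le\ \tfrac34-w\cos2\vartheta .
\end{equation}
At $\vartheta=\pi/4$ the two sides coincide and $w$ drops out. Using \eqref{unit},
\begin{equation}
\delta_{min}=\frac34\,\gamma_0=\frac{3}{64c}=\frac{2}{9N^2},
\end{equation}
which is \eqref{main}.

\emph{In summary, for $\pi/8\le\vartheta\le3\pi/8$ and for sufficiently large $N$ and 't~Hooft coupling, $\mathcal P_2$ contains a chiral primary with $\delta_{min}>0$. The coupling $g$ needs no fine tuning; only the operator has to be chosen.}

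The origin of the sign is easiest to see from the expectation value of $E$ at $\eta=1$. There $I_1=I_2=1$ and $I_3=\dots=I_6=\frac12$. Gravity and the contact terms \eqref{Ec} give $-\frac32$, and the massive multiplet gives zero. The flavor multiplets give $+\frac94$, entirely through the term $|\tilde\mu_c|^2$ in \eqref{V}. The same term lifts $\Phi_1\Phi_3$ out of the chiral ring, as required when this operator recombines with the broken current $J_2$.

\section{Conclusions}

We have studied the conjecture $\delta_{min}<0$ at a fixed point of the form \eqref{def} that can be solved in the $1/N$ expansion. Our results are as follows.
\begin{enumerate}
\item The conjecture is false. The theory \eqref{W} with $g=\tan(\pi/8)$ has a chiral primary of dimension $3/2$ with $\delta_{min}=2/(9N^2)$ at leading order, all scalars included. This answers the existence question of \cite{FS,GS}.
\item The violation persists on an interval of the exactly marginal coupling, where $\delta_{min}$ obeys \eqref{range}.
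\item No argument from crossing, unitarity and supersymmetry can establish $\delta_{min}\le0$ for all $\Delta_\Phi$. In particular, the bootstrap bound of \cite{PSV} cannot converge to $2\Delta_\Phi$ at $\Delta_\Phi=3/2$.
\end{enumerate}

There is no conflict with the perturbative results of \cite{GS,Zheng}, which concern $\Delta_\Phi$ close to 1. We have not decided whether $\delta_{min}$ can be positive in that regime, since our mechanism needs $\Delta_\Phi=3/2$. Our operator is also a particular combination of $X$ and $\mathcal O_1$; for $X$ alone, $\mathcal S_-$ appears and $\delta_{min}<0$. Finally, our value of $\delta_{min}$ is too small for model building. It would be interesting to know whether the same mechanism can give a value of order one at small $N$.

\appendix
\section{Supergravity Couplings}

\subsection*{The truncation}

The $\mathbb Z_2\times\mathbb Z_2$-invariant sector of the maximal theory is an $\mathcal N=2$ supergravity with two vector multiplets and four hypermultiplets on $SO(4,4)/(SO(4)\times SO(4))$ \cite{KhW,BKPW}. It contains the LS vacuum and the fields $\phi_1,\phi_2$.

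This sector is enough for our purpose. A flavor-invariant tensor with four triplet indices is a combination of three products of Kronecker deltas, and these remain independent when restricted to a plane. The quartic interactions of all three $\phi_a$ are thus obtained by extending the range of $a$.

Omitting the Chern--Simons term, which does not contribute, the bosonic Lagrangian has the standard form \cite{CD}
\begin{equation}\label{L}
\begin{aligned}
\kappa^2\mathcal L&=\tfrac12R-\tfrac14\sum_i(\partial\ln Y_i)^2-\tfrac18\sum_iY_i^{-2}F_i^2-\tfrac12|Dq|^2-V,\\
V&=-2\sum_{i<j}Y_iY_j\,\vec P_i\cdot\vec P_j+\tfrac12\Big|\sum_iY_i\,\mathcal K_i\Big|^2,\qquad Y_1Y_2Y_3=1 .
\end{aligned}
\end{equation}
For a coset representative $\mathcal V$ and a generator $t$, write
\begin{equation}
\mathcal V^{-1}t\,\mathcal V=\begin{pmatrix}\mathsf a&\mathcal K\\ \mathcal K^T&\mathsf d\end{pmatrix},\qquad
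|\mathcal K|^2=\tr\mathcal K\mathcal K^T,\qquad P^r=-\tfrac12\tr(\mathcal I^r\mathsf a),
\end{equation}
where the $\mathcal I^r$ are the three complex structures on $\mathbb R^4$. Likewise $Dq$ is the off-diagonal block of $\mathcal V^{-1}(\partial+A_it_i)\mathcal V$.

Identify $\mathbb R^{4,4}$ with $\mathbb C^2\oplus\mathbb C^2$, with coordinates $(u,d;f,h)$, so that $\mathcal I^3$ multiplies $(u,d)$ by $i$. For a map $z\mapsto Mz+\Lambda\bar z$ of the first $\mathbb C^2$, one then has $P^3=-i\,\tr M$ and $P^+=2\Lambda_{12}$. Let $\mathsf J_u,\dots,\mathsf J_h$ be the phase rotations of the four coordinates. The gauged generators are
\begin{equation}
t_1=\mathsf J_u+\mathsf J_f,\qquad t_2=\mathsf J_u-\mathsf J_f,\qquad t_3=\mathsf J_d+\mathsf J_h .
\end{equation}
This embedding is fixed by the charges of the eight complex scalars:
\begin{itemize}
\item $(2,0,0)$ and its permutations for $\Tr Z_i^2$;
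\item $(1,1,-1)$, its permutations, and $(1,1,1)$ for the fermion bilinears;
\item zero for the axio-dilaton.
\end{itemize}
On the fermion bilinears, $\sum_iY_iP_i^3$ reproduces the superpotential (2.10) of \cite{BKPW}, up to normalization.

\subsection*{The vacuum}

At the LS vacuum, $\mathcal V_0$ is a boost in the $(u,h)$ directions with $\sinh^2$ of the rapidity equal to $1/3$. The other data are $Y_1^0=Y_2^0=Y_3^0/2=2^{-1/3}$ and the AdS radius $L=3/2^{5/3}$ \cite{FGPW,BKPW}.

We rescale so that $L=1$ and $Y_i=1$ in the vacuum. This replaces $t_i$ by $\mathcal T_i=LY_i^0\,\mathcal V_0^{-1}t_i\mathcal V_0$, with $LY^0=(\frac34,\frac34,\frac32)$. Carrying out the boost,
\begin{equation}\label{T}
\begin{aligned}
\mathcal T_R&\equiv\mathcal T_1+\mathcal T_2+\mathcal T_3=\tfrac32(\mathsf J_u+\mathsf J_d+\mathsf J_h),\\
\mathcal T_F&\equiv\mathcal T_1-\mathcal T_2=\tfrac32\mathsf J_f,\\
\mathcal T_M&\equiv\mathcal T_1+\mathcal T_2-2\mathcal T_3=3(\mathsf J_u-\mathsf J_d)-\tfrac92\mathsf J_h+3\mathsf E,
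\end{aligned}
\end{equation}
where $\mathsf E$ maps $(u,h)$ to $(ih,-iu)$.

The canonically normalized vectors couple to $\sqrt{2/3}\,\mathcal T_R$, $\mathcal T_F$ and $\mathcal T_M/\sqrt3$. The last one has $m^2=\frac13|3\mathsf E|^2=6$. This gives \eqref{vec}.

Put $\ln Y_{1,2}=\sigma/\sqrt3\pm\sigma^F$ and $\ln Y_3=-2\sigma/\sqrt3$. Keeping the terms needed at tree level,
\begin{align}
V={}&-\tfrac23\vec P_R^2+\tfrac12|\mathcal K_R|^2+\tfrac12\vec P_F^2+\tfrac16\vec P_M^2+\sigma^2-2(\sigma^F)^2\label{Vexp}\\
&+\sigma^F\big(\mathcal K_R\cdot\mathcal K_F-\tfrac23\vec P_R\cdot\vec P_F\big)+\tfrac{\sigma}{\sqrt3}\big(\mathcal K_R\cdot\mathcal K_M-\tfrac23\vec P_R\cdot\vec P_M\big).\nonumber
\end{align}

\subsection*{The expansion}

Take $\mathcal V=\mathcal V_0\exp\left(\begin{smallmatrix}0&q\\ q^T&0\end{smallmatrix}\right)$. The two real columns of $q$ along $f$ are $\sqrt2\phi_1,\sqrt2\phi_2\in\mathbb C^2$. The columns along $h$ form a map $h\mapsto\chi h+\zeta'\bar h$ with $\chi,\zeta'\in\mathbb C^2$. In unitary gauge $\chi_u=\rho/\sqrt2$ is real, and we set $\zeta'_d=\zeta$. The fields $\chi_d$ and $\zeta'_u$ form the marginal hypermultiplet.

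First keep only $\phi$, and let $\Omega=qq^T$ and $\mathsf C=\cosh\sqrt\Omega$. A generator with only an upper-left block $\mathsf a$ is dressed to $\mathsf C\mathsf a\mathsf C$, and has $|\mathcal K|^2=-\tr\big[\mathsf C^2\mathsf a(\mathsf C^2-1)\mathsf a\big]$. Since $\Omega z=Hz+\Sigma\bar z$, the real traces are
\begin{equation}
\begin{gathered}
\tr\Omega=2|\phi|^2,\qquad\tr\Omega^2=2(\tr H^2+\tr\Sigma\bar\Sigma),\\
-\tr(\mathcal I^3\Omega\,\mathcal I^3\Omega)=2(\tr H^2-\tr\Sigma\bar\Sigma).
\end{gathered}
\end{equation}
For $\mathsf a=\frac32\mathcal I^3$ we obtain, to quartic order,
\begin{equation}
\begin{aligned}
P_R^3&=3+\tfrac32|\phi|^2+\tfrac12\tr H^2-\tfrac14\tr\Sigma\bar\Sigma,\\
|\mathcal K_R|^2&=\tfrac92|\phi|^2+6\,\tr H^2-3\,\tr\Sigma\bar\Sigma .
\end{aligned}
\end{equation}
The component $P_R^+$ vanishes at quadratic order and does not contribute. These expressions give the first line of \eqref{V}.

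The first two terms of \eqref{Vexp} are even in the $h$ columns, so they contain no cubic couplings to $\phi$. They give $m^2=0$ to $\chi$ and $m^2=-3$ to $\zeta'$.

For the other generators we need the terms quadratic in $\phi$ and linear in the $h$ columns. Expanding $\mathcal V^{-1}t\,\mathcal V$ to second order gives, up to signs and phases that can be absorbed in the fields,
\begin{equation}
\begin{aligned}
P_F^3&=\tfrac32\mu, & P_F^+&=\tfrac32\tilde\mu, & \mathcal K_R\cdot\mathcal K_F&=\tfrac92\mu,\\
P_M^3&=3(\nu+\sqrt2\rho),\quad & P_M^+&=3(\tilde\nu+2\zeta),\quad & \mathcal K_R\cdot\mathcal K_M&=9\nu .
\end{aligned}
\end{equation}
Here $\mu$ and $\tilde\mu$ refer to the one flavor generator kept in the truncation. Substituting in \eqref{Vexp} gives the rest of \eqref{V}. The marginal hypermultiplet is not sourced.

In these normal coordinates the kinetic term has no cubic part. Its quartic part is
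\begin{equation}
\tfrac1{12}\big(\|q\,\partial q^T-\partial q\,q^T\|^2+\|q^T\partial q-\partial q^Tq\|^2\big),
\end{equation}
which is \eqref{Vkin}.

As a check, the $(\sigma,\rho)$ mass matrix has eigenvalues $4\mp2\sqrt7$, and $\zeta$ has $m^2=3$. The corresponding dimensions are $1+\sqrt7$, $3+\sqrt7$ and $2+\sqrt7$, in agreement with the long multiplet of \cite{FGPW}.

\section{Exchange Integrals}

\subsection*{Scalars and vectors}

In the normalization of section 3.2, $\int|\psi|^4f(y)=2\int_0^1y(1-y^2)f(y)\,dy$. We also have $v^\mu\bar v_\mu=-9y^2|\psi|^4$ and $-\Box\psi^2=3\psi^2$. These give the first two formulas in \eqref{ints}.

For static, spherically symmetric sources, the scalar operator and the operator acting on $A_t$ are
\begin{equation}
-\partial_r^2-(3\coth r\pm\tanh r)\,\partial_r ,
\end{equation}
with the upper sign for the scalar. These are Jacobi operators with spectra $4+k^2$ and $1+k^2$. In both cases the source is proportional to $\cosh^{-3}r$.

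For parameters $(\alpha,\beta)$ and $\varrho=\alpha+\beta+1$, the Jacobi transform of $\cosh^{-3}r$ is proportional to $|\Gamma(\frac{3-\varrho+ik}2)|^2$. The Plancherel density is proportional to $|\Gamma(\frac{\varrho+ik}2)\Gamma(\frac{\alpha-\beta+1+ik}2)/\Gamma(ik)|^2$ \cite{Koo}. Here $(\alpha,\beta)=(1,0)$ for the scalar and $(1,-1)$ for the vector. By the duplication formula, the spectral weights are proportional to
\begin{equation}
\frac{k^3}{\sinh\pi k}\qquad\text{and}\qquad\frac{(1+k^2)\,k^3}{\sinh\pi k}.
\end{equation}
Their total masses are $\int|\psi|^4=\frac12$ and $9\int y^2|\psi|^4=\frac32$. This gives the last formula in \eqref{ints}, and \eqref{coul}.

With $b(\mu)=\sum_{n\ge0}(-1)^n/(\mu+n)$, a standard integral gives
\begin{equation}
\Big\langle\frac1{k^2+\mu^2}\Big\rangle=2+4\mu-8\mu^2b(\mu),\qquad b(\mu)+b(\mu+1)=\frac1\mu .
\end{equation}
The limit $\mu\to0$ gives $\langle K_F\rangle=-\frac94$. The value $\mu=\sqrt7$ gives
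\begin{equation}
w=1008\,b(\sqrt7)-72\sqrt7-33 .
\end{equation}
For the massive multiplet, put $\mu_\pm=\sqrt7\pm1$. Then
\begin{equation}
K_M(4+k^2)=3-\frac{3\sqrt7}2\Big[\frac{\mu_+}{k^2+\mu_-^2}+\frac{\mu_-}{k^2+\mu_+^2}\Big].
\end{equation}
Using the recursion to express $b(\mu_\pm)$ through $b(\sqrt7)$, we find
\begin{equation}
\langle K_M\rangle=33+72\sqrt7-1008\,b(\sqrt7)=-w .
\end{equation}

\subsection*{The graviton}

The static graviton exchange is eq.~(3.24) of \cite{FS}. In our units it is $-2\Delta^2(\Delta-2)/[3(\Delta-1)(2\Delta-1)]$, which equals $\frac34$ at $\Delta=\frac32$.

For the annihilation channel, let $n_\mu=\frac23\partial_\mu\ln\psi$. Then $n^2=1$ and $\nabla_\mu\nabla_\nu\psi^2=\psi^2(12n_\mu n_\nu-3g_{\mu\nu})$. The source is $B^\dagger A$ times
\begin{equation}
T_{\mu\nu}=\psi^2\big(\tfrac92n_\mu n_\nu+\tfrac32g_{\mu\nu}\big).
\end{equation}
For $h_{\mu\nu}=2\omega g_{\mu\nu}$, the linearized Einstein equation reads
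\begin{equation}
-3(\nabla_\mu\nabla_\nu\omega-g_{\mu\nu}\Box\omega)-12\,\omega g_{\mu\nu}=T_{\mu\nu},
\end{equation}
and it is solved by $\omega=-\psi^2/8$. The energy is $-\frac12\int h^{\mu\nu}\bar T_{\mu\nu}=\frac32\int|\psi|^4=\frac34$, multiplied by $I_2$.

\subsection*{Checks}

\emph{Chiral states.} Supersymmetry forbids a binding energy for products in the chiral ring, a condition used in \cite{FS,AMP}. We did not impose it, so it tests the couplings. Set $B=0$ and take $A$ arbitrary.
\begin{itemize}
\item The contact terms sum to $-\frac34|A|^4$, while the graviton and graviphoton give $+\frac34|A|^4$.
\item For each vector multiplet, $\langle K_I\rangle=-w_I$ cancels the Coulomb energy.
\item The source $\tilde\nu$ is proportional to $\psi^2$, and $\tilde K_M(3)=0$.
\end{itemize}
Only $\frac9{16}|A^T(T_c\otimes\varepsilon)A|^2$ remains. For the polarizations \eqref{xi}, it lifts precisely $\Phi_1\Phi_3$ and $\Phi_2\Phi_3$, the operators that recombine with $J_2$ and $J_1$.

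\emph{Known limit.} For one real flavor direction, \eqref{Ec} and \eqref{Eg} sum to $-\frac34$. This agrees with eqs.~(1.7) and (3.29) of \cite{FS} at $\Delta=\frac32$ with their parameter $b=1$.

\emph{The $\mathcal N=4$ vacuum.} Apply the same method to $\Tr Z_1^2$ at the origin of \eqref{L}, where $\Delta=2$. Measure energies in units of $1/N^2$.

The contact terms and the gravity multiplet are those of \cite{FS} with $b=2$, and give $\frac43(2-\frac{28}{15})=\frac8{45}$. The vector multiplets have $e^2=\frac{16}3$ in total and $K=e^2\big(1-\frac4{x-4}\big)$. They give $-\frac23e^2$ in the static channel and $+\frac13e^2$ in the annihilation channel. The sum is $-\frac85$.

On the field theory side, the two-particle state has weight $\frac1{10}$ on the $SO(6)$ singlet, and its other components are protected. We thus recover the known singlet anomalous dimension $-16/N^2$ \cite{DMMR,AFP}.

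\section{The Gap in the KK Spectrum}

Let $L_{1},L_2,L_3$ be the Cartan charges of $SO(6)$, and put $p=(L_1+L_2)/2$, so that $R=p+L_3$. Let $Y$ be the charge under $U(1)\subset SL(2,\mathbb R)$, normalized to $\pm1$ on the doublet. The combination $P=p+Y$ commutes with the supercharges.

According to \cite{KK}, where $P$ is written $p+2y$, an R-neutral scalar superprimary at KK level $n$ with flavor spin $j$ has
\begin{equation}\label{kk}
(\Delta-1)^2=7+\tfrac32\big[\,n(n+4)-P^2-2j(j+1)\,\big].
\end{equation}
At $n=0$ the only such operators are the currents and the singlet of dimension $1+\sqrt7$ \cite{FGPW,KK}. We show that the bracket is non-negative for $n\ge1$.

The multiplet contains an R-neutral vector with the same $j$ and $P$. The vectors at level $n$ lie in the product of the degree-$n$ harmonics on $S^5$ with $\mathbf{15}_{Y=0}\oplus\mathbf 6_{Y=\pm1}$ \cite{KK}. They therefore carry $M=n+2$ or $M=n+1$ vector indices of $SO(6)$.

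Each index is either a flavor doublet with $p=\pm\frac12$ and $L_3=0$, or a singlet with $p=0$ and $L_3=\pm1$. Since $R=0$ means $|p|=|L_3|$, it follows that $2j\le M-|p|$ and $|p|\le M/3$. Hence
\begin{equation}
P^2+2j(j+1)\le(|p|+|Y|)^2+\tfrac12(M-|p|)(M-|p|+2).
\end{equation}
The right side is convex in $|p|$, so its maximum is at $|p|=0$ or $|p|=M/3$.
\begin{itemize}
\item For the $\mathbf 6$, the maximum is the larger of $1+\frac12M(M+2)$ and $1+\frac13M(M+4)$. Both are at most $(M-1)(M+3)=n(n+4)$ when $M\ge2$.
\item For the $\mathbf{15}$, the maximum is $\frac12(n+2)(n+4)$, which is at most $n(n+4)$ when $n\ge2$.
\item For the $\mathbf{15}$ at $n=1$, $p$ is an integer, so at most two of the three indices are doublets. Then $j\le1$ and $|P|\le1$, so $P^2+2j(j+1)\le5=n(n+4)$.
\end{itemize}
Thus \eqref{kk} gives $\Delta\ge1+\sqrt7$ for all $n\ge1$.

\end{document}
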